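\documentclass[final,times,authoryear,1p]{elsarticle}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jam}{\rho_{\rm jam}}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}

\begin{document}

\begin{frontmatter}

\title{On the limits of signal coordination in large two-way grids: sharp thresholds for the continuum approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the continuum signal model, an undersaturated network causes no delay. Actual signals alternate between red and green, and the known bound on the resulting error grows in proportion to the number of signals crossed. Asking whether coordination can remove this growth amounts to asking how much traffic can be carried by green waves in all four directions of a street grid.

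This paper answers the question for an $n\times n$ grid of two-way streets with irregular block lengths, through traffic, and Lighthill-Whitham-Richards dynamics with a triangular fundamental diagram and spillback. We optimize over all signal plans that respect a minimum phase duration, whether periodic or not. If every direction carries a fraction $\lambda$ of the saturation flow, the smallest possible error is bounded in $n$ for $\lambda<1/4$, of order $\sqrt n$ for $1/4<\lambda<1-1/\sqrt2$, and of order $n$ for $1-1/\sqrt2<\lambda<1/2$. Both thresholds are found explicitly for unequal demands as well. In the last regime, on large square grids with short blocks, the best attainable mean speed tends to $2\lambda^2/(4\lambda-1)$ times the free-flow speed.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{secIntro}

A traffic signal can be represented in two ways. The on-and-off model switches the capacity of an approach between zero and the saturation flow. The continuum model gives the approach a constant share of the capacity, which removes the binary signal variables from optimization problems and the jumps from travel times. \citet{Han2014} compared the two within the Lighthill-Whitham-Richards (LWR) theory \citep{LW,Richards}. In the absence of spillback they bounded the difference between the cumulative vehicle counts by a multiple of the cycle length at one intersection, and by the sum of these contributions on a network. \citet{HanGayah} went on to treat offsets and multiple phases. Effective junction conditions for rapidly switching signals were derived by \citet{GIM} for several lights on a road, and by \citet{CFM} for junctions of three roads.

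These limit theorems keep the number of signals fixed and let the cycle shrink. In a city the situation is the opposite: phases cannot be made short, and a trip crosses many signals. The additive bound then grows with the size of the network. \citet[Section 4.2]{Han2014} point out that this bound is conservative, and that anything better must depend on the topology and the offsets. The issue is central to the use of the continuum model in optimization. That model predicts zero delay for every demand below capacity, and one would like to know whether any actual signal plan comes close.

The same question is familiar in traffic engineering as the problem of green waves. Bandwidth maximization for a given arterial or network goes back to \citet{MorganLittle} and \citet{Little}, and \citet{Panaggio} optimize the offsets of a uniformly spaced two-way street. Uninterrupted flow on a grid is possible when the block travel times are matched to the cycle, by the geometry or by prescribed speeds \citep{Lin,Friedman}. On an irregular grid, perfect progression can be given to two of the four directions \citep{Sadek}. Variational theory yields the flow-density relation of a street under a given timing \citep{DG,DL}. To our knowledge, no earlier work determines what the best of all plans can achieve in four directions on a large irregular grid.

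We solve this problem for an $n\times n$ grid of two-way streets with constant through traffic and a triangular fundamental diagram. Let $\lambda_E,\lambda_W,\lambda_N,\lambda_S$ be the demands per street in the four directions, as fractions of the saturation flow. Let $\Err_n$ be the smallest mean error of the continuum model over all plans with a given minimum phase duration. Up to the demand rates, $\Err_n$ is also the smallest mean delay per trip. Its behavior is governed by
\begin{equation}\label{ThetaPi}
\Theta=(1-\lambda_E)(1-\lambda_W)+(1-\lambda_N)(1-\lambda_S)-1,
\qquad
\Pi=2\sqrt{\lambda_E\lambda_W\lambda_N\lambda_S}.
\end{equation}
The findings, for demands below capacity, are the following.

\begin{itemize}
\item[1(a).] If $\Theta>\Pi$, then $\Err_n$ is bounded. Whatever the block lengths, a fixed-time plan with a common cycle provides green waves in all four directions on every street.

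\item[1(b).] If $\Theta>0$, then $\Err_n=O(\sqrt n)$, so the delay per block still tends to zero. For every demand, $\Err_n=O(n)$.

\item[2.] On irregular grids, which include almost every grid with independent non-lattice block lengths, no plan does better. The error is of order exactly $\sqrt n$ if $0<\Theta<\Pi$, and of order exactly $n$ if $\Theta<0$ (Theorem \ref{thmMain}). For equal demands the thresholds are $1/4$ and $1-1/\sqrt2\approx0.293$, whereas capacity is reached at $1/2$.

\item[3.] For equal demands $\lambda>1-1/\sqrt2$ on a square grid with short blocks, the optimal error per unit length tends to $2-\lambda-1/(2\lambda)$ (Theorem \ref{thmShort}). This determines the best mean speed that signal coordination can deliver.

\item[4.] If the fundamental diagram is strictly concave instead, the error grows at least linearly for every positive demand (\ref{appConcave}).
\end{itemize}

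The upper bounds use subsolutions of the Hamilton-Jacobi equation for the cumulative counts, in the spirit of variational theory \citep{Newell,Daganzo}. We combine subsolutions in alternating layers. This device is borrowed from the theory of microstructure, where balancing the width of the layers against the cost of their interfaces is a standard source of fractional exponents \citep{BallJames,KohnMuller}. The linear lower bound rests on a one-sided, discrete version of the div-curl lemma of compensated compactness \citep{Murat,Tartar}. In traffic terms it counts the meetings of opposing vehicles, as the moving observer of \citet{Wardrop} does. The square-root lower bound comes from a rigidity property of four-directional green waves.

Section \ref{secModel} describes the grid and the two signal models, and Section \ref{secSub} develops the subsolutions. Section \ref{secUpper} constructs the signal plans, and Section \ref{secLower} proves the matching lower bounds. Section \ref{secShort} computes the growth rate for short blocks and applies it to travel speeds. Section \ref{secConclusion} discusses what remains open.

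\section{Signalized grid with a minimum phase duration}\label{secModel}

Fix sequences $x_1<x_2<\cdots$ and $y_1<y_2<\cdots$ whose consecutive differences lie in $[L_-,L_+]$, where $L_->0$. The $n\times n$ grid has intersections at $(x_i,y_j)$, $1\le i,j\le n$. Each grid line carries one street in each of its two directions, so there are $4n$ directed streets. Vehicles do not turn. On a street of direction $\sigma\in\{E,W,N,S\}$ we measure position by $s=x,\,-x,\,y,\,-y$, respectively. Vectors indexed by $\sigma$ are listed in the order $(E,W,N,S)$.

Units are chosen so that the free-flow speed and the saturation flow equal one. The fundamental diagram is
$$
f(\rho)=\min\{\rho,\ w(\jam-\rho)\},\qquad \jam=1+1/w,\qquad 0<w\le1 .
$$
The condition $w\le 1$ says that backward waves are no faster than vehicles.

\subsection{The two signal models}

Fix a minimum phase duration $g>0$ and a lost time $\ell\in[0,g]$.

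\begin{definition}
A signal plan assigns to each intersection a division of the time axis into alternating horizontal and vertical phases, each of length at least $g$. The streets $E,W$ have green during the horizontal phases and the streets $N,S$ during the vertical ones, except in the first $\ell$ time units of each phase.
\end{definition}

No periodicity or common cycle is required. Since the demand is deterministic, every adaptive controller that respects the minimum duration produces such a plan.

Consider a street of direction $\sigma$ with intersections $s_1<\dots<s_n$. Put $L_k=s_{k+1}-s_k$, let $u_k(t)\in\{0,1\}$ indicate green at $s_k$, and let $N_k(t)$ be the cumulative count there. The street is initially empty. From time zero on, vehicles arrive at $s_1$ at rate $\lambda_\sigma$ and wait outside the grid if necessary. The exit is unobstructed. By the Lax-Hopf formula, in the form used by the link transmission model \citep{Newell,Daganzo,Yperman}, the LWR counts are the largest functions that satisfy
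\begin{align}
N_1(t)&\le\lambda_\sigma t_+, \label{c1}\\
N_{k+1}(t)&\le N_k(t-L_k), \label{c2}\\
N_k(t)&\le N_{k+1}(t-L_k/w)+\jam L_k, \label{c3}\\
N_k(t)-N_k(t')&\le\int_{t'}^t u_k(r)\,dr\qquad(t'\le t) \label{c4}
\end{align}
for all real times. We take this as the definition of the on-and-off solution. Inequality \eqref{c3} accounts for finite storage and spillback.

Any family satisfying \eqref{c1}--\eqref{c4} is called a \emph{subsolution}. The zero family is a subsolution, and so is the pointwise supremum of all subsolutions. Hence the largest one exists and is nonnegative. If $(N_k)$ is a subsolution, so is its running maximum $\big(\sup_{r\le t}N_k(r)\big)$. The largest subsolution is therefore nondecreasing, and $1$-Lipschitz by \eqref{c4}. Other subsolutions need not be monotone.

The continuum model replaces $u_k$ by a constant $\eta$ on horizontal streets and by $1-\eta$ on vertical ones. We assume throughout that
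\begin{equation}\label{capacity}
\lambda_\sigma>0\ \text{ for all }\sigma,\qquad \max\{\lambda_E,\lambda_W\}+\max\{\lambda_N,\lambda_S\}<1 .
\end{equation}
Then $\eta$ can be chosen so that every share exceeds the demand, and the continuum solution is the free flow
$$
N^0_k(t)=\lambda_\sigma\,(t-s_k+s_1)_+ .
$$
By \eqref{c1} and \eqref{c2}, $N_k\le N_k^0$.

\subsection{The approximation error}

For a directed street $\gamma$, let $e_\gamma=N_n^0-N_n\ge0$ be the error at its last intersection. The \emph{mean error} of a plan is
\begin{equation}\label{meanerror}
D=\liminf_{T\to\infty}\ \frac1{4n}\sum_\gamma\frac1T\int_0^Te_\gamma(t)\,dt,
\end{equation}
and $\Err_n$ is the infimum of $D$ over all plans. By Little's law, the time average of $e_\gamma$ is $\lambda_\sigma$ times the mean delay on $\gamma$, including the wait at the entrance. Our upper bounds will hold for all streets, intersections and times, and our lower bounds for the weaker quantity \eqref{meanerror}. The letter $C$ denotes constants that depend neither on $n$ nor on the plan.

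The condition $\Theta\ge\Pi$ enters through the following reformulation.

\begin{lemma}\label{lemRegion}
Under \eqref{capacity}, the inequality $\Theta\ge\Pi$ holds if and only if some $p\in[0,1]^4$ satisfies
\begin{equation}\label{psystem}
\lambda_E\le p_1p_2,\quad \lambda_N\le(1-p_1)p_3,\quad \lambda_S\le(1-p_2)p_4,\quad \lambda_W\le(1-p_3)(1-p_4).
\end{equation}
If $\Theta>\Pi$, all four inequalities can be made strict.
\end{lemma}

\begin{proof}
Any solution has $\lambda_S<p_4<1-\lambda_W$. For such a $p_4$, the largest admissible values of $p_2$ and $p_3$ are $1-\lambda_S/p_4$ and $1-\lambda_W/(1-p_4)$. With these values, a suitable $p_1$ exists exactly when $\lambda_E/p_2+\lambda_N/p_3\le1$, that is, when
$$
\frac{\lambda_E\lambda_S}{p_4-\lambda_S}+\frac{\lambda_N\lambda_W}{1-p_4-\lambda_W}\le1-\lambda_E-\lambda_N .
$$
The minimum of the left side over $p_4$ is $\big(\sqrt{\lambda_E\lambda_S}+\sqrt{\lambda_N\lambda_W}\big)^2/(1-\lambda_S-\lambda_W)$. The first claim now follows from the identity
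$$
(1-\lambda_E-\lambda_N)(1-\lambda_S-\lambda_W)-\big(\sqrt{\lambda_E\lambda_S}+\sqrt{\lambda_N\lambda_W}\big)^2=\Theta-\Pi .
$$
For the second claim, apply the first to a slightly larger demand.
\end{proof}

\subsection{Irregular block lengths}

Some grids are exceptional. If all blocks have the same length $L\ge g$, phases of length $L$ arranged in a checkerboard give perfect progression in all directions, for demands below $(L-\ell)/(2L)$. The next definition excludes such resonances.

For a number $\bar L>0$ and a set $I$ of $M$ consecutive indices, put
$$
m_i=\delta_{x_i}-\bar L^{-1}\one_{[x_i,x_{i+1}]}\,dz,\qquad m_I=\sum_{i\in I}m_i,\qquad
d(I)=\sup_{\omega\in\R}\frac{\big|\int e^{\mathrm i\omega z}\,m_I(dz)\big|}{M(1+\omega^2)} ,
$$
where $\delta_{x_i}$ is the unit mass at $x_i$. Thus $d(I)$ measures how well the intersections in $I$ imitate a uniform density. It is unchanged by translations. The \emph{groups} of size $M$ are those sets $\{1,\dots,M\},\{M+1,\dots,2M\},\dots$ that lie in $\{1,\dots,n\}$.

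\begin{definition}\label{defIrregular}
The sequence $(x_i)$ is irregular if there is an $\bar L>0$ with the following property: whenever $M=M(n)\to\infty$ and $M/n\to0$, the average of $d(I)$ over the groups tends to zero. The grid is irregular if both $(x_i)$ and $(y_j)$ are.
\end{definition}

If the block lengths are independent and identically distributed, and their law is not concentrated on the integer multiples of one number, the sequence is almost surely irregular. This is proved in \ref{appRandom}.

\section{Subsolutions of the Hamilton-Jacobi equation}\label{secSub}

We build subsolutions on all horizontal and vertical lines of the plane at once, so that they can be restricted to any grid.

\begin{definition}\label{defSchedule}
A schedule consists of four functions $F_\sigma(x,y,t)$ and two sets $\mathcal H,\mathcal V\subset\R^3$, called windows. On each line of direction $\sigma$, the function $F_\sigma$ is locally Lipschitz in $(s,t)$; no regularity is required from one line to another. The following conditions must hold.
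\begin{itemize}
\item[(S1)] The rate of increase of $F_\sigma$ is at most $0$ along every line with $(ds,dt)=(1,1)$, and at most $1+w$ along every line with $(ds,dt)=(-w,1)$.
\item[(S2)] At every $(x,y)$ and almost every $t$, we have $\partial_tF_\sigma\le\one_{\mathcal H}$ for $\sigma=E,W$, and $\partial_tF_\sigma\le\one_{\mathcal V}$ for $\sigma=N,S$.
\item[(S3)] At every $(x,y)$, any time in $\mathcal H$ and any time in $\mathcal V$ differ by at least $2g$.
\end{itemize}
The schedule realizes the state $(q,\rho)\in\R^4\times\R^4$ with deviation $B$ if $|F_\sigma-(q_\sigma t-\rho_\sigma s)|\le B$ everywhere, for all $\sigma$.
\end{definition}

Here $q$ and $\rho$ are the mean flows and densities, and (S1) implies $q_\sigma\le\rho_\sigma$. The simplest examples are the \emph{horizontal states}
\begin{equation}\label{pure}
q=(\rho_E,\rho_W,0,0),\qquad \rho_E,\rho_W\in[0,1],\qquad \rho_N,\rho_S\in[0,2],
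\end{equation}
in which horizontal traffic moves freely and vertical traffic stands still. They are realized by linear functions with $\mathcal H=\R^3$ and $\mathcal V=\emptyset$; condition (S1) holds because $w\le1$. \emph{Vertical states} are defined symmetrically.

\begin{lemma}\label{lemPlan}{\bf (From schedules to signal plans)}
Suppose that a state with $q_\sigma\ge\lambda_\sigma$ for all $\sigma$ is realized with deviation $B$. Then every grid has a signal plan such that, on every street,
$$
N_k^0(t)-N_k(t)\le(\rho_\sigma-q_\sigma)(s_k-s_1)+2B\qquad\text{for all }k,\ t .
$$
\end{lemma}

\begin{proof}
At each intersection, switch phase at the midpoint of every gap that separates $\mathcal H$ from $\mathcal V$. By (S3), the switches are at distance at least $g$ from both windows. Hence each phase lasts at least $2g$, and each window lies within the corresponding green time. The functions
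$$
\tilde N_k(t)=\frac{\lambda_\sigma}{q_\sigma}\big(F_\sigma(s_k,t)+\rho_\sigma s_1-B\big)
$$
satisfy \eqref{c1} by the deviation bound, \eqref{c2} and \eqref{c3} by (S1), and \eqref{c4} by (S2). Therefore
$$
N_k(t)\ge\tilde N_k(t)\ge\lambda_\sigma(t-s_k+s_1)-(\rho_\sigma-q_\sigma)(s_k-s_1)-2B .
$$
Together with $N_k\ge0$, this proves the claim.
\end{proof}

Two schedules can be alternated in moving layers, provided that vehicles are conserved across the interfaces. For $\xi=(\xi_x,\xi_y)\in[-1,1]^2$ we write $(\xi_E,\xi_W,\xi_N,\xi_S)=(\xi_x,-\xi_x,\xi_y,-\xi_y)$. Two states are \emph{compatible along $\xi$} if they satisfy the Rankine-Hugoniot relations
\begin{equation}\label{RH}
\rho^1_\sigma-\rho^2_\sigma=\xi_\sigma\,(q^1_\sigma-q^2_\sigma)\qquad\text{for all }\sigma .
\end{equation}

\begin{lemma}\label{lemLayer}{\bf (Alternating two schedules)}
Let $(q^1,\rho^1)$ and $(q^2,\rho^2)$ be realizable and compatible along $\xi$. Let $\theta\in(0,1)$ and $(\bar q,\bar\rho)=\theta(q^1,\rho^1)+(1-\theta)(q^2,\rho^2)$. There is a constant $K$ such that, for all large $R$, the state
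$$
q_\sigma=\bar q_\sigma-K/R,\qquad \rho_\sigma=\bar\rho_\sigma-K\xi_\sigma/R
$$
is realizable with deviation $O(R)$.
\end{lemma}

\begin{proof}
Write the two schedules as $F^m_\sigma=q^m_\sigma t-\rho^m_\sigma s+r^m_\sigma$ with $|r_\sigma^m|\le B$, $m=1,2$. Let $\chi$ be the continuous $R$-periodic function that equals $1$ on an interval of length $\theta R-2g$, equals $0$ on an interval of length $(1-\theta)R-2g$, and is affine on the two ramps of length $2g$ between them. Its mean is $\theta$. Put $K_0=1+B/g$ and $K=4gK_0$, and define $\psi_\sigma$ by $\psi_\sigma(0)=0$ and
$$
\psi_\sigma'=(\chi-\theta)(q^1_\sigma-q^2_\sigma)-K_0\one_{\rm ramps}+K/R .
$$
The right side has mean zero, so $\psi_\sigma$ is periodic and of size $O(R)$. With $\zeta=t-\xi_xx-\xi_yy$, set
$$
F_\sigma=q_\sigma t-\rho_\sigma s+\psi_\sigma(\zeta)+\chi(\zeta)\,r^1_\sigma+\big(1-\chi(\zeta)\big)\,r^2_\sigma .
$$
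The deviation is $O(R)$. Along any line in the $(s,t)$-plane of a street we have $d\zeta=dt-\xi_\sigma ds$, and \eqref{RH} gives
\begin{equation}\label{dF}
dF_\sigma=\chi\,dF^1_\sigma+(1-\chi)\,dF^2_\sigma+\big[\chi'\,(r^1_\sigma-r^2_\sigma)-K_0\one_{\rm ramps}\big]\,d\zeta .
\end{equation}
The bracket vanishes off the ramps and is at most $-1$ on them. Along the two directions in (S1), $d\zeta$ equals $1-\xi_\sigma\ge0$ and $1+w\xi_\sigma\ge0$. Hence (S1) holds. Along the time direction $d\zeta=1$, so $\partial_tF_\sigma\le0$ on the ramps. We may therefore use the windows of $F^1$ where $\chi(\zeta)=1$, those of $F^2$ where $\chi(\zeta)=0$, and no window on the ramps. This gives (S2). It also gives (S3), because a ramp takes time $2g$ to pass a fixed point.
\end{proof}

\section{Error estimates for coordinated signal plans}\label{secUpper}

The results of this section hold for every grid, irregular or not.

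\subsection{Green waves in four directions}

Consider the four coordinates
\begin{equation}\label{coords}
a_1=t-x-y,\qquad a_2=t-x+y,\qquad a_3=t+x-y,\qquad a_4=t+x+y .
\end{equation}
A freely moving vehicle keeps two of them constant. These are $(a_1,a_2)$ for $E$, $(a_1,a_3)$ for $N$, $(a_2,a_4)$ for $S$, and $(a_3,a_4)$ for $W$. Thus each pair of crossing directions shares exactly one coordinate, and that coordinate can be used to keep the pair apart. Classical progression in two directions uses a single one of them.

\begin{lemma}\label{lemWave}
Let $\mu\in[0,1]^4$ and $p\in[0,1]^4$ satisfy \eqref{psystem} with $\mu$ in place of $\lambda$, with strict inequality whenever $\mu_\sigma>0$. Then the state $q=\rho=\mu$ is realizable, with windows that are periodic in time.
\end{lemma}

\begin{proof}
Take a large number $\Delta$ and a large integer $m$. Put $\Delta_1=\Delta_4=m\Delta$ and $\Delta_2=\Delta_3=\Delta$, and let
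$$
A_k^+=[g,\ p_k\Delta_k-g]+\Delta_k\mathbb Z,\qquad A_k^-=[p_k\Delta_k+g,\ \Delta_k-g]+\Delta_k\mathbb Z .
$$
An interval whose endpoints are in the wrong order is empty. The sets $A_k^+$ and $A_k^-$ are at least $2g$ apart. Define
\begin{align*}
G_E&=\{a_1\in A_1^+,\ a_2\in A_2^+\},& G_N&=\{a_1\in A_1^-,\ a_3\in A_3^+\},\\
G_W&=\{a_3\in A_3^-,\ a_4\in A_4^-\},& G_S&=\{a_2\in A_2^-,\ a_4\in A_4^+\},
\end{align*}
and $\mathcal H=G_E\cup G_W$, $\mathcal V=G_N\cup G_S$. Any two crossing directions use opposite sets $A_k^\pm$ for their shared coordinate. At a fixed point that coordinate is $t$ plus a constant, so (S3) holds.

On a line of direction $\sigma$, membership in $G_\sigma$ depends only on $\tau=t-s$. It describes the intersection of a translate of a set of period $m\Delta$ with a translate of a set of period $\Delta$. For $\sigma=E$, this intersection has density at least
$$
\Big(p_1-\frac{2g}{m\Delta}-\frac1m\Big)_+\Big(p_2-\frac{2g}{\Delta}\Big)_+
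$$
whatever the translations, and the other directions are analogous. For large $m$ and $\Delta$, the density $\nu$ on every line is therefore at least $\mu_\sigma$. Set
$$
F_\sigma=\frac{\mu_\sigma}{\nu}\int_0^{t-s}\one_{G_\sigma}\,d\tau ,
$$
or $F_\sigma=0$ if $\mu_\sigma=0$. This is a nondecreasing $1$-Lipschitz function of $t-s$, so (S1) holds. Condition (S2) is clear, and the deviation is at most $m\Delta$.
\end{proof}

\begin{theorem}\label{thmBounded}{\bf (Error independent of the network size)}
If $\Theta>\Pi$, every grid has a fixed-time plan with a common cycle such that $N_k^0(t)-N_k(t)\le C$ on all streets, for all $k$ and $t$. Neither the cycle length nor $C$ depends on the grid.
\end{theorem}

\begin{proof}
Apply Lemmas \ref{lemRegion}, \ref{lemWave} and \ref{lemPlan} with $\mu=\lambda$.
\end{proof}

\begin{remark}
Vehicles released according to this schedule cross the whole grid without stopping. The plan differs from the usual ones in having several green intervals per cycle, in a pattern that varies from one intersection to the next.
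\end{remark}

\subsection{Beyond the green wave region}

\begin{lemma}\label{lemSqrt}
Let $\mu\in(0,1)^4$ satisfy $\Theta(\mu)>0$. For all large $R$, a state with $q_\sigma=\mu_\sigma+O(1/R)$ and $\rho_\sigma=\mu_\sigma+O(1/R)$ is realizable with deviation $O(R)$.
\end{lemma}

\begin{proof}
Since $\Theta(\mu)=(1-\mu_W-\mu_S)-\mu_E(1-\mu_W)-\mu_N(1-\mu_S)>0$, there is a $\theta\in(0,1)$ with
$$
\frac{\mu_E}{\theta}<1-\frac{\mu_S}{1-\mu_W},\qquad \frac{\mu_N}{1-\theta}<1-\frac{\mu_W}{1-\mu_S}.
$$
Put
$$
\mu^1=(\mu_E/\theta,\ \mu_W,\ 0,\ \mu_S),\qquad \mu^2=(0,\ \mu_W,\ \mu_N/(1-\theta),\ \mu_S).
$$
Lemma \ref{lemWave} applies to $\mu^1$ with $p_1=1$, $p_3=0$, with $p_2$ slightly above $\mu_E/\theta$, and with $p_4$ slightly below $1-\mu_W$. It applies to $\mu^2$ with $p_1=p_2=0$, with $p_3$ slightly above $\mu_N/(1-\theta)$, and with $p_4$ slightly above $\mu_S$. The states $(\mu^1,\mu^1)$ and $(\mu^2,\mu^2)$ agree in the directions $W$ and $S$, so they are compatible along $\xi=(1,1)$. Their average with weights $\theta$ and $1-\theta$ is $(\mu,\mu)$, and Lemma \ref{lemLayer} completes the proof.
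\end{proof}

\begin{theorem}\label{thmUpper}{\bf (Square-root and linear error estimates)}
Every $n\times n$ grid has a plan with $N_k^0(t)-N_k(t)\le Cn$ on all streets, for all $k$ and $t$. If $\Theta>0$, the bound can be replaced by $C\sqrt n$.
\end{theorem}

\begin{proof}
The horizontal and vertical states with all densities equal to one are compatible along $\xi=0$. Alternate them with weights $\eta$ and $1-\eta$, where $\eta>\max\{\lambda_E,\lambda_W\}$ and $1-\eta>\max\{\lambda_N,\lambda_S\}$. For a fixed large $R$, Lemma \ref{lemLayer} gives a state with $q\ge\lambda$. Lemma \ref{lemPlan} then gives the first bound.

If $\Theta>0$, choose $\mu>\lambda$ with $\Theta(\mu)>0$. Lemmas \ref{lemSqrt} and \ref{lemPlan} bound the error by $C(n/R+R)$ for all large $R$. Take $R$ to be a large constant times $\sqrt n$.
\end{proof}

In the second plan, eastbound and northbound traffic take turns in layers of duration about $\sqrt n$. Westbound and southbound vehicles cross about $\sqrt n$ of these layers and lose a bounded time at each.

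\section{Lower bounds for arbitrary signal plans}\label{secLower}

\subsection{Time averages and smoothed flows}\label{secMeans}

Fix $n$ and a plan with mean error $D<\infty$. Choose $T_m\to\infty$ along which the limit in \eqref{meanerror} is attained. Replace $T_m$ by a point of $[T_m-T_m^{3/4},T_m]$ that minimizes $\sum_\gamma e_\gamma$. The limit is unchanged, and now $e_\gamma(T_m)=O(T_m^{1/4})$ for all $\gamma$. Let $\mean F$ denote the limit of $T_m^{-1}\int_0^{T_m}F$ along a fixed free ultrafilter.

We apply this positive linear functional only to functions bounded, for $t\ge0$, by a multiple of $1+\sum_\gamma e_\gamma$. The $e_\gamma$ are Lipschitz, so on this class the mean is translation invariant. For Lipschitz $F$ and $G$ in the class, the boundary terms at $T_m$ are $O(T_m^{1/2})$, and therefore
\begin{equation}\label{parts}
\mean{F'}=0,\qquad \mean{FG'}=-\mean{F'G}.
\end{equation}
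Put $D_\gamma=\mean{e_\gamma}$. The average of the $4n$ numbers $D_\gamma$ is $D$.

Fix $\delta\in(0,g]$. On a street $\gamma$ of direction $\sigma$, define
\begin{gather*}
e_k(\tau)=\lambda_\sigma(\tau+s_1)-N_k(\tau+s_k),\qquad
\alpha_k(\tau)=\frac1\delta\int_{\tau-\delta/2}^{\tau+\delta/2}e_k,\\
q_k(t)=\frac{N_k(t+\delta/2)-N_k(t-\delta/2)}{\delta}.
\end{gather*}
Thus $\alpha_k$ is the smoothed error in the clock $\tau=t-s$ of a freely moving vehicle, and $q_k$ is the smoothed flow. They have three properties.
\begin{itemize}
\item[(P1)] $\alpha_k'(\tau)=\lambda_\sigma-q_k(\tau+s_k)$. The function $q_k$ is $\delta^{-1}$-Lipschitz, takes values in $[0,1]$, and vanishes at times farther than $\delta/2$ from a green.
\item[(P2)] $\alpha_1\le\dots\le\alpha_n$, with $\alpha_1(\tau)\ge0$ for large $\tau$, and $\mean{\alpha_n}=D_\gamma$.
\item[(P3)] $\mean{|\alpha_m'-\alpha_k'|}\le(2/\delta)\mean{\alpha_m-\alpha_k}$ for $k\le m$.
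\end{itemize}
Property (P2) follows from \eqref{c1} and \eqref{c2}. For (P3), note that $\delta(\alpha_m'-\alpha_k')$ is a difference of two translates of the nonnegative function $e_m-e_k$.

Irregularity will be used only through the next lemma.

\begin{lemma}\label{lemSample}
Let $I$ be a set of $M$ consecutive indices. For real $F,G\in H^1(\R)$,
\begin{equation}\label{sample1}
\left|\int\!\!\int F(\tau-z)G(\tau+z)\,d\tau\,m_I(dz)\right|\le4M\,d(I)\,\|F\|_{H^1}\|G\|_{H^1}.
\end{equation}
If instead $F$ and $G$ are $\delta^{-1}$-Lipschitz and bounded by one, then
\begin{equation}\label{sample2}
\left|\int\mean{F(\cdot-z)G(\cdot+z)}m_I(dz)\right|\le4(1+\delta^{-2})\,M\,d(I).
\end{equation}
\end{lemma}

\begin{proof}
By Plancherel's theorem, the inner integral in \eqref{sample1} is $(2\pi)^{-1}\int\overline{\hat F(\omega)}\,\hat G(\omega)\,e^{2\mathrm i\omega z}\,d\omega$. Since $|\int e^{2\mathrm i\omega z}m_I(dz)|\le4M\,d(I)(1+\omega^2)$, the Cauchy-Schwarz inequality gives \eqref{sample1}. For \eqref{sample2}, multiply $F$ and $G$ by a Lipschitz cutoff that equals one on $[0,T_m]$ and zero outside $[-1,T_m+1]$. Apply \eqref{sample1}, divide by $T_m$ and pass to the limit. The limit commutes with the integral in $z$, because the averages are Lipschitz in $z$ uniformly in $m$.
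\end{proof}

\subsection{The linear lower bound}

Consider one horizontal grid line. Let $\alpha_i$ and $\beta_i$ be the smoothed errors at $x_i$ of its eastbound and westbound streets, and let $D_E$ and $D_W$ be their mean errors. By (P2), $\alpha_i$ is nondecreasing in $i$ and $\beta_i$ is nonincreasing in $i$. Define
$$
\Gamma_i(z)=\mean{\alpha_i'(\cdot-z)\,\beta_i'(\cdot+z)}.
$$
If $q^E$ and $q^W$ are the smoothed flows at $x_i$, then (P1) and \eqref{parts} give
\begin{equation}\label{cov}
\mean{q^E(\cdot-r)\,q^W(\cdot+r)}=\lambda_E\lambda_W+\Gamma_i(x_i+r).
\end{equation}
So $\Gamma_i(x_i)$ is the covariance of the opposing flows. It is positive when they succeed in sharing their green time. The following lemma shows that, on average along the street, such sharing must be paid for with delay.

\begin{lemma}\label{lemMeet}{\bf (Covariance of opposing flows)}
For any points $z_0<z_1<\dots<z_n$,
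$$
\sum_{i=1}^n\int_{z_{i-1}}^{z_i}\Gamma_i(z)\,dz\le\frac12\big(\lambda_WD_E+\lambda_ED_W\big).
$$
\end{lemma}

\begin{proof}
Using \eqref{parts}, put
$$
\Phi_{k,m}(z)=\mean{\alpha_k(\cdot-z)\,\beta_m'(\cdot+z)}=-\mean{\alpha_k'(\cdot-z)\,\beta_m(\cdot+z)} .
$$
Translation invariance gives $\Phi_{i,i}(z)=\mean{\alpha_i(\cdot-2z)\,\beta_i'}$. Since $\alpha_i'$ is Lipschitz, we may differentiate under the mean, and $\Phi_{i,i}'=-2\Gamma_i$. Twice the sum in the statement therefore equals
$$
\Phi_{1,1}(z_0)+\sum_{i=1}^{n-1}\big(\Phi_{i+1,i+1}-\Phi_{i,i}\big)(z_i)-\Phi_{n,n}(z_n).
$$
Flows are nonnegative, so $\alpha_i'\le\lambda_E$ and $\beta_i'\le\lambda_W$. The first expression for $\Phi$, with (P2), gives
$$
\Phi_{1,1}\le\lambda_W\mean{\alpha_1},\qquad \Phi_{i+1,i+1}-\Phi_{i,i+1}\le\lambda_W\mean{\alpha_{i+1}-\alpha_i}.
$$
The second expression gives
$$
-\Phi_{n,n}\le\lambda_E\mean{\beta_n},\qquad \Phi_{i,i+1}-\Phi_{i,i}\le\lambda_E\mean{\beta_i-\beta_{i+1}}.
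$$
These bounds add up to $\lambda_W\mean{\alpha_n}+\lambda_E\mean{\beta_1}=\lambda_WD_E+\lambda_ED_W$.
\end{proof}

Write $\Gamma^H_{ij}$ for the function $\Gamma_i$ of the horizontal line $y=y_j$, and $\Gamma^V_{ij}$ for its counterpart on the vertical line $x=x_i$. When $\Theta<0$, the intersections cannot serve the demand unless these covariances are positive.

\begin{lemma}\label{lemShare}
At every intersection, and for every real $r$,
$$
\Gamma^H_{ij}(x_i+r)+\Gamma^V_{ij}(y_j+r)\ge-\Theta-\frac{\delta+2|r|}{g}.
$$
\end{lemma}

\begin{proof}
The function $h(t)=1-\big(1-q^E(t-r)\big)\big(1-q^W(t+r)\big)$ takes values in $[0,1]$. It vanishes at times farther than $\delta/2+|r|$ from a horizontal phase. In the long run there are at most $1/(2g)$ such phases per unit time. If $\eta$ is the mean of the indicator of the horizontal phases, \eqref{cov} therefore yields
$$
1-(1-\lambda_E)(1-\lambda_W)-\Gamma^H_{ij}(x_i+r)=\mean h\le\eta+\frac{\delta+2|r|}{2g}.
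$$
Add the corresponding inequality for the vertical flows, in which $1-\eta$ replaces $\eta$.
\end{proof}

\begin{theorem}\label{thmLinear}{\bf (Linear growth)}
If the grid is irregular and $\Theta<0$, then $\liminf_{n\to\infty}\Err_n/n>0$.
\end{theorem}

\begin{proof}
Otherwise there are plans with $D=o(n)$ along a subsequence. Choose $M=M(n)\to\infty$ with $M(1+D)/n\to0$. Fix $\delta$, and allow the constants $C_\delta$ to depend on it. On each horizontal line,
$$
\sum_{i=1}^n\Gamma_i(x_i)=\frac1{\bar L}\sum_{i=1}^n\int_{x_i}^{x_{i+1}}\Gamma_i\,dz+\sum_{i=1}^n\int\Gamma_i\,dm_i .
$$
By Lemma \ref{lemMeet}, the first term on the right is at most $C(D_E+D_W)$.

In the second term, the indices that belong to no group contribute at most $CM$. For $i$ in a group $I$ with first index $k$, property (P3) gives
$$
\sup_z|\Gamma_i(z)-\Gamma_k(z)|\le\frac2\delta\big(\mean{\alpha_i-\alpha_k}+\mean{\beta_k-\beta_i}\big).
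$$
By (P2), the right sides sum over all groups and all $i$ to at most $(2M/\delta)(D_E+D_W)$. The measures $m_i$ have bounded total variation, so replacing $\Gamma_i$ by $\Gamma_k$ in each group costs at most $C_\delta M(D_E+D_W)$. After this replacement, \eqref{sample2} bounds the contribution of $I$ by $C_\delta M\,d(I)$.

Sum over the horizontal lines, and treat the vertical lines in the same way. With $\bar d_x$ and $\bar d_y$ denoting the averages of $d$ over the groups on the two axes, we obtain
$$
\frac1{n^2}\sum_{i,j}\big(\Gamma^H_{ij}(x_i)+\Gamma^V_{ij}(y_j)\big)\le C_\delta\Big(\frac{M(1+D)}n+\bar d_x+\bar d_y\Big)\longrightarrow0 .
$$
By Lemma \ref{lemShare} with $r=0$, the left side is at least $-\Theta-\delta/g$. Since $\delta$ is arbitrary, $\Theta\ge0$, which is a contradiction.
\end{proof}

\subsection{The square-root lower bound}

Suppose that the error is much smaller than $\sqrt n$. Then a typical part of the grid with side $\sqrt n$ causes almost no delay, and yet the flows are almost constant on time scales of order $\sqrt n$. We show that this forces the product structure used in Lemma \ref{lemWave}.

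\begin{theorem}\label{thmSqrt}{\bf (Square-root growth)}
If the grid is irregular and $\Theta<\Pi$, then $\liminf_{n\to\infty}\Err_n/\sqrt n>0$.
\end{theorem}

\begin{proof}
Suppose that there are plans with $D=o(\sqrt n)$ along a subsequence. We shall find a solution of \eqref{psystem}, contrary to Lemma \ref{lemRegion}. Fix $\varepsilon\in(0,1)$, and put $\delta=g\varepsilon^2$ and $M=\lfloor\sqrt n\rfloor$. Until the last step, all limits are taken along the subsequence with $\varepsilon$ fixed.

\medskip\noindent{\bf Part 1. Choice of a box.}
A \emph{cell} is a product $I\times J$ of a group of $x$-indices and a group of $y$-indices. For $(i,j)$ in the cell, let $\alpha^\sigma_{ij}$ be the smoothed error at $(x_i,y_j)$ in direction $\sigma$. Let $\bar\alpha^\sigma_{ij}$ be the smoothed error of the same street at its intersection with the smallest index in $I$ (for $\sigma=E,W$) or in $J$ (for $\sigma=N,S$). Let $s^\sigma_{ij}$ be the position of $(x_i,y_j)$ along that street, and define
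$$
Y(t)=\frac1{M^2}\sum_{(i,j)\in I\times J}\ \sum_\sigma\Big(\big|(\alpha^\sigma_{ij}-\bar\alpha^\sigma_{ij})'\big|+\frac1M\big|\bar\alpha^\sigma_{ij}\big|\Big)(t-s^\sigma_{ij}).
$$
By (P2) and (P3), the average of $\mean Y$ over all cells is at most $C\big(MD/(\delta n)+D/M\big)$, which tends to zero. By irregularity, we can therefore select cells with $\mean Y+d(I)+d(J)\to0$. The mean of a sliding integral of $Y$ is the length of the window times $\mean Y$. Hence there are times $t_0$ with
\begin{equation}\label{smallY}
\int_{|t-t_0|\le2L_+M}Y(t)\,dt=o(M).
\end{equation}

Translate time so that $t_0=0$. Translate space so that the intervals supporting $m_I$ and $m_J$ are centered at zero. Both intervals then contain $[-R,R]$, where $R=L_-M/2$, and $|x_i|,|y_j|\le L_+M/2$ in the cell. Define the profiles $Q^\sigma=\lambda_\sigma-(\bar\alpha^\sigma)'$. There is one profile for each street through the cell, and we write them as $Q^E_j,Q^W_j,Q^N_i,Q^S_i$. They are $\delta^{-1}$-Lipschitz with values in $[0,1]$. By \eqref{smallY}, the four smoothed flows at $(x_i,y_j)$ agree with
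$$
Q^E_j(t-x_i),\qquad Q^W_j(t+x_i),\qquad Q^N_i(t-y_j),\qquad Q^S_i(t+y_j)
$$
up to errors whose $L^1$ norm on $|t|\le2L_+M$, averaged over the cell, is $o(M)$.

\medskip\noindent{\bf Part 2. Separation of crossing directions.}
We average the profiles as functions of the coordinates \eqref{coords}:
\begin{align*}
U_1(a)&=\tfrac1M\textstyle\sum_jQ^E_j(a+y_j),& V_1(a)&=\tfrac1M\textstyle\sum_iQ^N_i(a+x_i),\\
U_2(a)&=\tfrac1M\textstyle\sum_jQ^E_j(a-y_j),& V_2(a)&=\tfrac1M\textstyle\sum_iQ^S_i(a+x_i),\\
U_3(a)&=\tfrac1M\textstyle\sum_iQ^N_i(a-x_i),& V_3(a)&=\tfrac1M\textstyle\sum_jQ^W_j(a+y_j),\\
U_4(a)&=\tfrac1M\textstyle\sum_iQ^S_i(a-x_i),& V_4(a)&=\tfrac1M\textstyle\sum_jQ^W_j(a-y_j).
\end{align*}
Then $U_k(a)V_k(a)$ is the average over the cell of the product of two crossing profiles, evaluated at $(x_i,y_j)$ at the time when $a_k=a$. For $|a|\le R$, this time satisfies $|t|\le2L_+M$.

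The product of two crossing smoothed flows vanishes except within $\delta/2$ of a switch. In an interval of length $2R$, such times have measure at most $\delta(2R/g+2)$. Part 1 therefore gives
$$
\int_{-R}^RU_kV_k\,da\le2R\varepsilon^2+o(M).
$$
Put $P_k=\min\{1,U_k/\varepsilon\}$. This function is $(\delta\varepsilon)^{-1}$-Lipschitz, and
\begin{equation}\label{leak}
\int_{-R}^RU_k(1-P_k)\,da\le2R\varepsilon,\qquad \int_{-R}^RV_kP_k\,da\le2R\varepsilon+o(M).
\end{equation}
Let $\varphi(a)=(1-|a|/R)_+$, so that $\int\varphi=R$, and define $p_k=R^{-1}\int\varphi P_k\in[0,1]$.

\medskip\noindent{\bf Part 3. The demands are bounded by products.}
Let $F$ and $G$ be supported in $[-R,R]$, with $H^1$ norms $O(\sqrt M)$. The integral $\int F(\tau-z)G(\tau+z)\,d\tau$ vanishes for $|z|>R$, and its integral over $z$ is $\frac12\int F\int G$. Since $d(J)\to0$, \eqref{sample1} gives
\begin{equation}\label{product}
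\sum_{j\in J}\int F(\tau-y_j)\,G(\tau+y_j)\,d\tau=\frac1{2\bar L}\int F\int G+o(M^2),
\end{equation}
where $\bar L$ belongs to the sequence $(y_j)$. Put $\Psi_j(\tau)=\varphi(\tau-y_j)\varphi(\tau+y_j)$. This weight is supported in $[-R,R]$ and satisfies $|\Psi_j'|\le2/R$.

We estimate $\sum_j\int Q_j^E\Psi_j$ in two ways. First, the second term of $Y$ and \eqref{smallY} give $\sum_j\int_{-R}^R|\bar\alpha^E_j|=o(M^3)$. Integrating by parts, and using \eqref{product} with $F=G=\varphi$, we get
\begin{equation}\label{way1}
\sum_j\int Q^E_j\Psi_j=\lambda_E\sum_j\int\Psi_j+\sum_j\int\bar\alpha^E_j\,\Psi_j'=\frac{\lambda_ER^2}{2\bar L}+o(M^2).
\end{equation}
Second, any numbers $Q,P,\tilde P\in[0,1]$ satisfy $Q\le P\tilde P+Q(1-P)+Q(1-\tilde P)$. Apply this with $Q=Q^E_j(\tau)$, $P=P_1(\tau-y_j)$ and $\tilde P=P_2(\tau+y_j)$. Multiply by $\Psi_j$, integrate and sum over $j$. The first term is evaluated by \eqref{product} with $F=\varphi P_1$ and $G=\varphi P_2$. The other two are at most $M\int_{-R}^RU_k(1-P_k)$ for $k=1,2$. By \eqref{leak},
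\begin{equation}\label{way2}
\sum_j\int Q^E_j\Psi_j\le\frac{p_1p_2R^2}{2\bar L}+4MR\varepsilon+o(M^2).
\end{equation}
Comparing \eqref{way1} and \eqref{way2} gives $\lambda_E\le p_1p_2+C\varepsilon+o(1)$, with $C$ independent of $\varepsilon$.

The other directions are treated identically, with $x_i$ in place of $y_j$ for $N$ and $S$. The pair $(P_1,P_2)$ is replaced by $(1-P_1,P_3)$ for $N$, by $(1-P_2,P_4)$ for $S$, and by $(1-P_3,1-P_4)$ for $W$. The two remainders are then, respectively, $V_1P_1$ and $U_3(1-P_3)$; $V_2P_2$ and $U_4(1-P_4)$; and $V_3P_3$ and $V_4P_4$. All of them are covered by \eqref{leak}.

Thus $p$ satisfies \eqref{psystem} up to $C\varepsilon+o(1)$. Let $n\to\infty$ and then $\varepsilon\to0$. By compactness of $[0,1]^4$, the system \eqref{psystem} has an exact solution.
\end{proof}

\subsection{The three regimes}

Theorems \ref{thmBounded}, \ref{thmUpper}, \ref{thmLinear} and \ref{thmSqrt} together give the main result.

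\begin{theorem}\label{thmMain}{\bf (Optimal error on irregular grids)}
Let the grid be irregular, let the demand satisfy \eqref{capacity}, and let $\Theta$ and $\Pi$ be given by \eqref{ThetaPi}. There are constants $0<c<C$ such that, for all large $n$,
$$
\begin{array}{rl}
\Err_n\le C&\quad\text{if }\ \Theta>\Pi,\\[2pt]
c\sqrt n\le\Err_n\le C\sqrt n&\quad\text{if }\ 0<\Theta<\Pi,\\[2pt]
c\,n\le\Err_n\le C\,n&\quad\text{if }\ \Theta<0 .
\end{array}
$$
\end{theorem}

For equal demands $\lambda$ we have $\Theta-\Pi=1-4\lambda$ and $\Theta=2(1-\lambda)^2-1$. This gives the thresholds $1/4$ and $1-1/\sqrt2$. The thresholds do not depend on $g$, $\ell$, $w$ or the distribution of the block lengths.

\begin{remark}
The lower bounds do not use the storage constraint \eqref{c3}, the lost time, or the maximality of the counts. They hold for any nonnegative, nondecreasing counts that obey \eqref{c1}, \eqref{c2} and \eqref{c4}. They therefore also cover point queues, bounded acceleration, metering and speed advice, as long as the speed limit and the saturation flow are respected.
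\end{remark}

\section{The growth rate on grids with short blocks}\label{secShort}

In this section all blocks have the same length $L$, and all four demands equal $\lambda$. Lemma \ref{lemMeet} turns out to be sharp when $L$ is small compared with $g$.

\subsection{Matching bounds}

\begin{theorem}\label{thmShort}{\bf (Optimal error per unit length)}
Let $1-1/\sqrt2<\lambda<1/2$ and $\kappa(\lambda)=2-\lambda-1/(2\lambda)$. Then
$$
\frac{\Err_n}{nL}\ge\kappa(\lambda)-\frac{L}{4\lambda g}\quad\text{for every }n,
\qquad\qquad
\limsup_{n\to\infty}\frac{\Err_n}{nL}\le\kappa(\lambda).
$$
\end{theorem}

\begin{proof}
\noindent{\bf Part 1. The lower bound.}
Average Lemma \ref{lemShare} over $r\in[-L/2,L/2]$ and sum over all intersections. Then apply Lemma \ref{lemMeet} on every grid line, with cells of length $L$ centered at the intersections. This gives
$$
n^2\Big(-\Theta-\frac\delta g-\frac L{2g}\Big)\le\frac1L\cdot\frac\lambda2\sum_\gamma D_\gamma=\frac{2\lambda nD}{L}.
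$$
Let $\delta\to0$, and note that $-\Theta=2\lambda\,\kappa(\lambda)$.

\medskip\noindent{\bf Part 2. Limits of realizable states.}
Let $\mathcal A$ be the closure of the set of realizable states. If $(q,\rho)\in\mathcal A$ and $\varepsilon>0$, then $(q-\varepsilon,\rho)$ is realizable, where $\varepsilon$ is subtracted from each flow. To see this, take a realizable state $(q',\rho')$ within $\varepsilon/2$ of $(q,\rho)$ in every component. Add $(q_\sigma-\varepsilon-q'_\sigma)t-(\rho_\sigma-\rho'_\sigma)s$ to its schedule. This linear function is nonincreasing along all three directions in (S1) and (S2).

Subtracting the same $\varepsilon$ from two states preserves \eqref{RH}. By Lemma \ref{lemLayer}, $\mathcal A$ therefore contains the segment joining any two of its states that are compatible along some $\xi$. We use two families of states in $\mathcal A$.

For $a,b\in[0,1]$, consider the horizontal and vertical states
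\begin{align*}
q^1&=(1,b,0,0),&\rho^1&=\big(1,\ b,\ a,\ b(2-a)\big),\\
q^2&=(0,0,1,b),&\rho^2&=\big(a,\ b(2-a),\ 1,\ b\big).
\end{align*}
They are compatible along $\xi=(1-a,1-a)$. Hence $\mathcal A$ contains their midpoint
$$
Z(a,b):\qquad q=\tfrac12(1,b,1,b),\qquad \rho=\tfrac12\big(1+a,\ b(3-a),\ 1+a,\ b(3-a)\big).
$$
For $0<b<1/2$, the vector $\mu=(b^*,b,b^*,b)$ with $b^*=(1-2b)/(2-2b)$ satisfies $\Theta(\mu)=0$. Applying Lemma \ref{lemSqrt} to slightly smaller vectors shows that $\mathcal A$ contains the free-flow state
$$
Z_0(b):\qquad q=\rho=(b^*,b,b^*,b).
$$

\medskip\noindent{\bf Part 3. The upper bound.}
Put $\varrho=\lambda+\kappa(\lambda)=2-1/(2\lambda)$. We claim that $\mathcal A$ contains a state whose four densities all equal $\varrho$ and whose flows have the form $(u,v,u,v)$ with $u+v=2\lambda$.

If $\lambda\ge1/3$, then $1/2\le\varrho<1$, and $Z\big(2\varrho-1,\ \varrho/(2-\varrho)\big)$ is such a state.

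If $\lambda<1/3$, then $1-1/\sqrt2<\varrho<1/2$, and $\theta=2\varrho/\lambda-2=2-4(1-\varrho)^2$ lies in $(0,1)$. The states $Z(0,\lambda)$ and $Z_0(\lambda)$ are compatible along $\xi=(1,1)$. Their average with weights $\theta$ and $1-\theta$ has
\begin{gather*}
\rho_W=\rho_S=\lambda(1+\theta/2)=\varrho,\qquad q_W=q_S=\lambda(1-\theta/2)=2\lambda-\varrho,\\
\rho_E=\rho_N=q_E=q_N=\frac12-\frac{(1-\theta)\lambda}{2(1-\lambda)}=\varrho .
\end{gather*}
The last equality uses $2\varrho\lambda=4\lambda-1$. This proves the claim.

Rotating the plane by a half turn gives a state of $\mathcal A$ with the same densities and with flows $(v,u,v,u)$. The two states are compatible along $\xi=0$. So $\mathcal A$ contains their midpoint, in which all flows equal $\lambda$ and all densities equal $2-1/(2\lambda)$.

Apply this conclusion to any $\lambda'\in(\lambda,1/2)$. By Part 2, the state with flows $\lambda$ and densities $2-1/(2\lambda')$ is realizable. Lemma \ref{lemPlan} then gives
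$$
\Err_n\le\Big(2-\frac1{2\lambda'}-\lambda\Big)nL+C_{\lambda'} .
$$
Let $n\to\infty$ and then $\lambda'\to\lambda$.
\end{proof}

\subsection{Application to travel speeds}

Define the mean speed as the length of a street divided by the mean trip time. Let $n\to\infty$ and then $L/g\to0$. By Little's law and Theorems \ref{thmUpper} and \ref{thmShort}, the best mean speed tends to
\begin{equation}\label{speed}
v^*(\lambda)=\begin{cases}1,&0<\lambda\le1-1/\sqrt2,\\[2pt] \dfrac{2\lambda^2}{4\lambda-1},&1-1/\sqrt2<\lambda<1/2 .\end{cases}
\end{equation}
The value at the threshold follows by applying Theorem \ref{thmShort} to slightly larger demands, since a subsolution can be scaled down. Table \ref{tabSpeed} lists some values. The continuum model predicts speed one for all of them.

\begin{table}[h!]
\centering
\begin{tabular}{|c|c|c|c|c|c|}\hline
Demand $\lambda$ & $0.29$ & $0.30$ & $1/3$ & $0.40$ & $0.45$\\ \hline
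Best speed $v^*(\lambda)$ & $1$ & $0.900$ & $0.667$ & $0.533$ & $0.506$\\ \hline
\end{tabular}
\caption{Best attainable mean speed, as a fraction of the free-flow speed, from \eqref{speed}.}
\label{tabSpeed}
\end{table}

In terms of the mean density $\rho=\lambda/v^*$, formula \eqref{speed} reads
$$
\lambda=\min\Big\{\rho,\ \frac1{2(2-\rho)}\Big\},\qquad 0<\rho<1 .
$$
This is the best flow-density relation that coordination can produce below the critical density. Its second branch is convex, whereas the relation for a street with fixed timing is concave \citep{DG}. The two facts are consistent because the best plan changes with the load.

The lower bound in Theorem \ref{thmShort} involves no limit. Suppose, for example, that a block takes $7.5$ seconds to cross, that phases last at least $30$ seconds, and that $\lambda=0.45$. Then $\Err_n\ge0.3\,nL$, and no plan achieves more than $60\%$ of the free-flow speed.

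\section{Concluding remarks}\label{secConclusion}

We have determined how closely on-and-off signals can follow the continuum model on a large irregular two-way grid. For equal demands the conclusions are the following. 1) Below half of capacity, the error need not accumulate at all. 2) Between half of capacity and about $58.6\%$ of it, the error must grow, but only as the square root of the trip length. 3) At higher loads, the additive bound has the correct order for every signal plan.

It follows that the capacity region used in continuum-based signal optimization describes which demands can be served, but not which can be served without delay. On a large irregular grid, vanishing delay per block requires $\Theta\ge0$. This condition has a simple reading. It is what capacity would require if opposing flows arrived independently of each other, so that each axis were busy for a fraction $1-(1-\lambda_E)(1-\lambda_W)$ or $1-(1-\lambda_N)(1-\lambda_S)$ of the time.

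Several questions are not settled here.
\begin{itemize}
\item The exact order of $\Err_n$ on the critical surfaces $\Theta=\Pi$ and $\Theta=0$ remains open. So does the coefficient of linear growth for unequal demands, or for blocks that are not short.
\item The constructions assume constant through traffic on two-way streets. Turning movements and one-way grids need further arguments.
\item The plans are designed for large $n$, and their cycles become long near the thresholds. We have not optimized their constants or tested them on networks of moderate size.
\end{itemize}

\appendix

\section{Random block lengths}\label{appRandom}

\noindent{\bf Proposition A.} \emph{Let the lengths $L_i=x_{i+1}-x_i\in[L_-,L_+]$ be independent and identically distributed, with a law that is not concentrated on $b\mathbb Z$ for any $b>0$. Then $(x_i)$ is almost surely irregular, with $\bar L=\mathbb EL_1$.}

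\begin{proof}
We follow the usual proof of uniformity in the theorem of \citet{WW}. Put
$$
Z_{k,K}(\omega)=\frac1K\Big|\int e^{\mathrm i\omega z}\,m_{\{k,\dots,k+K-1\}}(dz)\Big| .
$$
This function depends only on $L_k,\dots,L_{k+K-1}$. It is bounded by $B_0=1+L_+/\bar L$, and it is $B_0KL_+$-Lipschitz in $\omega$. Comparing a sum with the average of $K$ of its shifts gives
\begin{equation}\label{subadd}
Z_{k,M}(\omega)\le\frac1M\sum_{r=k}^{k+M-1}Z_{r,K}(\omega)+\frac{2B_0K}M .
\end{equation}

First, $\mathbb EZ_{1,K}(\omega)\to0$ for each $\omega$. For $\omega=0$ this is the law of large numbers. For $\omega\ne0$, the absolutely continuous part of the measure contributes at most $2/(\bar L|\omega|K)$. Moreover $\phi=\mathbb Ee^{\mathrm i\omega L_1}\ne1$, and summing a geometric series gives $\mathbb E|\sum_{i\le K}e^{\mathrm i\omega x_i}|^2\le K+4K/|1-\phi|$.

Next, fix $\varepsilon>0$ and choose $\Omega$ with $B_0/(1+\Omega^2)\le\varepsilon$. By the Lipschitz bound and compactness, $[-\Omega,\Omega]$ is covered by finitely many intervals $U$, each with an integer $K$ such that $\mathbb E\sup_UZ_{1,K}<\varepsilon$. By \eqref{subadd} and the ergodic theorem, $\limsup_Md(\{1,\dots,M\})\le\varepsilon$ almost surely. Since $d$ is bounded and $\varepsilon$ is arbitrary, $\mathbb E\,d(\{1,\dots,K\})\to0$ as $K\to\infty$.

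Finally, for each fixed $K$, \eqref{subadd} bounds the average of $d(I)$ over the groups by
$$
\frac1{M\lfloor n/M\rfloor}\sum_{r=1}^nd(\{r,\dots,r+K-1\})+\frac{2B_0K}M .
$$
If $M\to\infty$ and $M/n\to0$, this tends to $\mathbb E\,d(\{1,\dots,K\})$, outside a null set that depends only on $K$. Let $K\to\infty$.
\end{proof}

\section{Strictly concave fundamental diagrams}\label{appConcave}

\citet{Han2014} found that strict concavity improves the continuum approximation under spillback. For long trips in undersaturated traffic it has the opposite effect, because it disperses the platoons.

\medskip\noindent{\bf Proposition B.} \emph{Replace the triangular diagram by a $C^2$ diagram with capacity one and $f''\le-b<0$, and let $N_k$ and $N_k^0$ be the corresponding LWR counts. Under \eqref{capacity}, there is a $c>0$ such that $\Err_n\ge c(n-1)$ on every grid.}

\begin{proof}
Consider a plan with finite mean error and a street $\gamma$ with demand $\lambda$. Let $\rho_\lambda$ be the uncongested density with $f(\rho_\lambda)=\lambda$, and put $v=f'(\rho_\lambda)>0$. For large $t$, the error at the $k$-th intersection is
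$$
\tilde e_k(t)=\lambda t-\rho_\lambda(s_k-s_1)-N_k(t).
$$
The Lax-Hopf formula and the bound on $f''$ give, for every $T>0$,
$$
N_{k+1}(t+T)-N_k(t)\le\max_\rho\{Tf(\rho)-L_k\rho\}\le T\lambda-L_k\rho_\lambda+\frac{(Tv-L_k)^2}{2bT}.
$$
Choose $h\in(0,g/2]$, depending only on $f,\lambda,g$ and $L_-$, so small that the last term is at most $\lambda h/2$ for $T=L_k/v-h>0$. Using this value of $T$, and also $T=L_k/v$, we obtain
$$
\tilde e_{k+1}(t+L_k/v)\ge\max\big\{\tilde e_k(t),\ \tilde e_k(t+h)-\lambda h/2\big\}.
$$
In particular, the mean of Section \ref{secMeans} applies to every $\tilde e_k$.

If $[t,t+h]$ lies in a phase of the crossing streets, then $\tilde e_k(t+h)=\tilde e_k(t)+\lambda h$. These phases must serve the crossing demand, so they occupy a fraction at least $\lambda_{\min}=\min_\sigma\lambda_\sigma$ of the time. Each lasts at least $2h$, so the times $t$ in question occupy a fraction at least $\lambda_{\min}/2$. Hence $\mean{\tilde e_{k+1}}\ge\mean{\tilde e_k}+\lambda_{\min}^2h/4$. Since $\mean{\tilde e_1}\ge0$, summing over $k$ completes the proof.
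\end{proof}

\end{document}
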